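\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbf E}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\PNR}{\mathsf{PNR}}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A Short Proof of the Bounds on the Capacity Region of the Optical Intensity Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Zhou and Zhang on the capacity region of the $K$-user optical intensity multiple access channel (OIMAC) with per-user average-power constraints. Their inner and outer bounds are obtained at every signal-to-noise ratio (SNR) with the same constants, and hence so is the asymptotic capacity region. No capacity bound is imported. The sphere-packing bound behind the original converse is replaced by Gibbs' inequality: a two-line estimate gives the asymptotic region, and one explicit test density, checked by Rolle's theorem, gives the exact finite-SNR bound. The same approach recovers the 0.09-bit asymptotic gap under peak-power constraints.
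\end{abstract}

\section{Introduction}
In optical wireless links with intensity modulation and direct detection, the transmitted signal is nonnegative, and its power is measured by its mean or its peak. When several transmitters share one detector and the noise is Gaussian, the resulting model is the optical intensity multiple access channel (OIMAC).

Chaaban \emph{et al.} \cite{CAAA} bounded the high-SNR capacity region of the OIMAC to within a constant gap. Zhou and Zhang \cite{ZZ} closed the gap under average-power constraints. Their main theorem \cite[Props.~1--4, Cors.~1--2]{ZZ} places the capacity region between two polytopes, in which a group of users of total SNR $s$ is allowed the sum rate
\[
\frac12\log\Big(1+\frac{e}{2\pi}s^2\Big)
\quad\text{and}\quad
\frac12\log\Big(\frac{e}{2\pi}(s+2)^2\Big),
\]
respectively. Li, Chen, and Zhou \cite{LCZ} later recovered the two-user asymptotic sum capacity from binary expansions, and also determined it under peak-power constraints.

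The converse in \cite{ZZ} rests on a result of Hranilovic and Kschischang \cite{HK}. That result is a sphere-packing bound for multidimensional signaling, which requires estimating the volume of the set of received codewords. The duality bounds of Lapidoth, Moser, and Wigger \cite{LMW} give the same high-SNR limit, but through expressions with free parameters that must be tuned to the SNR. For achievability, \cite{ZZ} uses Verd\'u's solution of the additive exponential noise channel \cite{Verdu}, and the $K$-user argument is given in outline.

In this paper, we prove the whole theorem from textbook facts, for all $K$ at once. The main saving is in the converse, which becomes a one-dimensional calculation. For achievability we keep the inputs of \cite{ZZ,Verdu}, and pass from corner points to the whole region by one summation by parts. Table~I compares the two proofs.

\begin{table}[t]
\centering
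\caption{A Comparison Between This Proof and \cite{ZZ}}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.24\columnwidth}|p{0.29\columnwidth}|p{0.31\columnwidth}}
\hline
\textbf{Step}&\textbf{This Paper}&\cite{ZZ}\\\hline
Asymptotic converse&Two-sided exponential density&Sphere packing, cited from \cite{HK}\\
Finite-SNR converse&One test density and Rolle's theorem&Sphere packing, cited from \cite{HK}\\
Inputs&Telescoping product&Same inputs, from \cite{Verdu}\\
From corners to the region&Summation by parts&Two users, then an outline for $K$ users\\\hline
\end{tabular}
\end{table}

Several ideas are borrowed. Test densities with a Gaussian edge appear in \cite{McK,LMW,TKB}. The summation by parts is Derks' proof that the core of a game lies in its Weber set \cite{Derks}. The zero count is the classical rule of signs for Laplace transforms \cite[Part~V]{PS}, and such counts were applied to the peak-limited Gaussian channel in \cite{DYPS,FZGW}. The ingredient that we have not found elsewhere is the test density in the Appendix, which reaches the constant $2$.

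Sec.~II describes the channel and reduces both bounds to scalar entropy estimates. Sec.~III proves the main theorem. Sec.~IV treats peak-power constraints, and Sec.~V concludes.

\emph{Notation}: Logarithms are natural, $h(\cdot)$ is differential entropy, and $H_2(\cdot)$ is the binary entropy function. The standard normal density and tail are $\varphi$ and $\Q$. We write $y^\pm=\max\{\pm y,0\}$, and $R_\J=\sum_{k\in\J}R_k$ for a nonempty set $\J$ of users; $\SNR_\J$ and $\PNR_\J$ are defined likewise. Rate tuples are nonnegative.

\section{Optical Intensity Multiple Access Channel}
After scaling by the noise standard deviation, the channel is
\begin{equation}
Y=X_1+\dots+X_K+Z,\qquad X_k\ge0,\quad Z\sim\mathcal N(0,1),
\end{equation}
so that $h(Z)=\frac12\log(2\pi e)$. The average-power constraint limits the mean of user $k$'s symbols over a block to $\SNR_k>0$. The peak-power constraint limits each symbol to $\PNR_k>0$. The capacity region $\mathcal C$ is the closure of the set of achievable rate tuples. For $X$ independent of $Z$, put
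\[
I[X]\triangleq I(X;X+Z)=h(X+Z)-h(Z).
\]

Besides Fano's inequality, we use three standard facts \cite{NIT,CT}.
\begin{itemize}
\item \emph{Successive decoding and time sharing.} Let $k_1,\dots,k_m$ be distinct users with independent admissible inputs, and let the others be silent. Put $S_j=X_{k_1}+\dots+X_{k_j}$ and $S_0=0$. Then $\mathcal C$ contains the tuple $v$ with
\begin{equation}\label{sic}
v_{k_j}=I(X_{k_j};S_j+Z)=I[S_j]-I[S_{j-1}]
\end{equation}
and all other entries zero. Also, $\mathcal C$ is convex.
\item \emph{Gibbs' inequality.} If $q>0$ and $\int q\le1$, then $h(Y)\le-\E\log q(Y)$.
\item \emph{The entropy power inequality (EPI).} If $X$ has a density, then
$I[X]\ge\frac12\log\big(1+e^{2h(X)}/(2\pi e)\big)$.
\end{itemize}

\emph{Lemma 1 (Achievability): Let $f$ be a real function on sets of users. Suppose that for every list $k_1,\dots,k_m$ of distinct users there are independent admissible inputs with $I[S_j]\ge f(\{k_1,\dots,k_j\})$ for $1\le j\le m$. Then $\mathcal C$ contains every rate tuple $R$ with $R_\J\le f(\J)$ for all $\J$.}

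\begin{IEEEproof}
Given $w\in\mathbb R^K$, list the users of positive weight so that $w_{k_1}\ge\dots\ge w_{k_m}>0$. Put $d_j=w_{k_j}-w_{k_{j+1}}$ for $j<m$ and $d_m=w_{k_m}$. Let $v$ be the tuple (\ref{sic}) for this list, with $v=0$ if the list is empty. Since $d_j\ge0$,
\[
w\cdot R\le\sum_j d_jR_{\{k_1,\dots,k_j\}}\le\sum_j d_jI[S_j]=w\cdot v .
\]
Thus no hyperplane strictly separates $R$ from the closed convex set $\mathcal C$.
\end{IEEEproof}

\emph{Lemma 2 (Converse): If $R\in\mathcal C$, then $R_\J\le\sup I[X]$. The supremum is over $X\ge0$ with $\E X\le\SNR_\J$ in the average-power case, and with $X\le\PNR_\J$ in the peak-power case.}

\begin{IEEEproof}
For a code of length $n$, let $T_i$ be the sum of the symbols sent by $\J$ at time $i$. Give the other users' messages to the receiver. Fano's inequality and the concavity of entropy yield
\[
R_\J\le\frac1n\sum_{i=1}^nI[T_i]+o(1)\le I[X]+o(1),
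\]
where $X$ is $T_i$ at a uniformly random time $i$. This $X$ meets the stated constraint.
\end{IEEEproof}

\section{Average-Power Constrained OIMAC}

\subsection{Single-User Results}

\emph{Lemma 3: If $X\ge0$ and $\E X\le s$, then}
\begin{subequations}
\begin{align}
h(X+Z)&\le\log\big(e(s+1)\big)+2/\sqrt{s+1},\label{easy}\\
h(X+Z)&\le\log\big(e(s+2)\big).\label{sharp}
\end{align}
\end{subequations}

\begin{IEEEproof}
Put $Y=X+Z$ and $a=s+1$. Since $\E|Z|\le1$, we have $\E Y^+\le a$ and $\E Y^-\le1$. Gibbs' inequality with $q(y)=\exp(-y^+/a-y^-/\sqrt a)/(a+\sqrt a)$ gives
\[
h(Y)\le\log(a+\sqrt a)+1+1/\sqrt a\le\log(ea)+2/\sqrt a,
\]
which is (\ref{easy}). The Appendix proves (\ref{sharp}) by another choice of $q$.
\end{IEEEproof}

Let $I^{\rm E}(s)=I[X]$ for $X$ exponential with mean $s$, and let $I^{\rm E}(0)=0$. Since $h(X)=\log(es)$, the EPI gives, as in \cite{LMW},
\begin{equation}\label{epi}
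I^{\rm E}(s)\ge\frac12\log\Big(1+\frac{e}{2\pi}s^2\Big).
\end{equation}

\subsection{Bounds on Capacity Region}
The next three statements form the main theorem of \cite{ZZ}.

\emph{Proposition 1 (Outer bound): Every $R\in\mathcal C$ satisfies}
\begin{equation}\label{outer}
R_\J\le\frac12\log\Big(\frac{e}{2\pi}(\SNR_\J+2)^2\Big)\quad\text{for all }\J.
\end{equation}

\begin{IEEEproof}
Subtract $h(Z)$ from (\ref{sharp}) and apply Lemma~2.
\end{IEEEproof}

\emph{Proposition 2 (Inner bound): For a list $k_1,\dots,k_m$ of distinct users, put $s_j=\SNR_{k_1}+\dots+\SNR_{k_j}$ and $s_0=0$. Then $\mathcal C$ contains the tuple with}
\begin{equation}\label{corner}
R_{k_j}=I^{\rm E}(s_j)-I^{\rm E}(s_{j-1}),\qquad 1\le j\le m,
\end{equation}
\emph{and all other rates zero. It also contains every rate tuple with $R_\J\le I^{\rm E}(\SNR_\J)$ for all $\J$, and in particular every rate tuple with}
\begin{equation}\label{inner}
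R_\J\le\frac12\log\Big(1+\frac{e}{2\pi}\SNR_\J^2\Big)\quad\text{for all }\J.
\end{equation}

\begin{IEEEproof}
Let $X_{k_j}$ be $0$ with probability $s_{j-1}/s_j$, and otherwise exponential with mean $s_j$. Its mean is $s_j-s_{j-1}=\SNR_{k_j}$, and
\[
\E\, e^{-\lambda X_{k_j}}=\frac{1+\lambda s_{j-1}}{1+\lambda s_j},\qquad\lambda\ge0.
\]
The product of the first $j$ transforms telescopes to $1/(1+\lambda s_j)$. So $S_j$ is exponential with mean $s_j$, and $I[S_j]=I^{\rm E}(s_j)$. The three claims follow from (\ref{sic}), Lemma~1, and (\ref{epi}), in that order.
\end{IEEEproof}

In the numerically evaluated polytopes of \cite{ZZ}, a user who transmits alone has a geometric input. Those vertices are the case $m=1$ of (\ref{sic}), and the other vertices are (\ref{corner}). Hence these polytopes also lie in $\mathcal C$.

\emph{Corollary 1 (Asymptotic capacity region): Suppose that $s_*=\min_k\SNR_k\ge\sqrt{2\pi/e}$. Let $\dot{\mathcal R}$ be the set of rate tuples with}
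\[
R_\J\le\dot C_\J\triangleq\frac12\log\Big(\frac{e}{2\pi}\SNR_\J^2\Big)\quad\text{for all }\J.
\]
\emph{Then $\dot{\mathcal R}\subseteq\mathcal C$. Conversely, if $R\in\mathcal C$, then the tuple with entries $(R_k-\epsilon)^+$ lies in $\dot{\mathcal R}$, where $\epsilon=\log(1+2/s_*)$. The gap therefore vanishes as $s_*\to\infty$.}

\begin{IEEEproof}
The inclusion follows from (\ref{inner}). By (\ref{outer}), $R_\J\le\dot C_\J+\epsilon$ for all $\J$. Fix $\J$ and let $\J'=\{k\in\J:R_k>\epsilon\}$. If $\J'$ is nonempty, then
\[
\sum_{k\in\J}(R_k-\epsilon)^+\le R_{\J'}-\epsilon\le\dot C_{\J'}\le\dot C_\J .
\]
Otherwise the sum is $0\le\dot C_\J$.
\end{IEEEproof}

\emph{Remark 1}: The asymptotic capacity region needs neither the Appendix nor the EPI. Using (\ref{easy}) in place of (\ref{sharp}) gives Corollary~1 with $\epsilon=3/\sqrt{s_*}$, and $\dot{\mathcal R}\subseteq\mathcal C$ needs only $h(X+Z)\ge h(X)$.

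\section{Peak-Power Constrained OIMAC}
This section is not needed for the main theorem. It shows that Lemmas~1 and~2 also give the asymptotic peak-power results of \cite{ZZ}. We take $K=2$ and write $c=\sqrt{2\pi e}$. The outer bound uses the argument of \cite{McK,TKB}, and the inner bound uses the inputs that \cite{ZZ} took from \cite[Problem~7.5]{Gal}.

\emph{Proposition 3 (Outer bound): If $R\in\mathcal C$ and $A=\PNR_\J$, then $R_\J\le\frac12\log(1+A^2/4)$ and}
\[
R_\J\le\max_{\frac12-\Q(A)\le p\le1}\Big[H_2(p)+p\log\frac Ac\Big]\le\log\Big(1+\frac Ac\Big).
\]

\begin{IEEEproof}
We apply Lemma~2. Let $0\le X\le A$ and $Y=X+Z$. The first bound holds because $Y$ has variance at most $1+A^2/4$.

Next, $p=\Pr(0\le Y\le A)$ is at least $\frac12-\Q(A)$. For $x\ge0$,
\[
\E\big[((Z-x)^+)^2\big]=(1+x^2)\Q(x)-x\varphi(x)\le\Q(x).
\]
So, given $Y\notin[0,A]$, the signed overshoot of $Y$ has second moment at most $1$. The overshoot is a one-to-one piecewise translation of $Y$, so the conditional entropy of $Y$ is at most $h(Z)=\log c$. Hence
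\[
h(Y)\le H_2(p)+p\log A+(1-p)\log c .
\]
Subtract $\log c$. The maximum over all $p\in[0,1]$ is $\log(1+A/c)$.
\end{IEEEproof}

\emph{Proposition 4 (Inner bound): Let $\Delta=\log\frac{2}{e\log2}$, about $0.0861$ bits. Then $\mathcal C$ contains every rate pair with}
\begin{align*}
R_i&\le\tfrac12\log\big(1+\PNR_i^2/c^2\big),\qquad i=1,2,\\
R_1+R_2&\le\tfrac12\log\big(1+e^{-2\Delta}(\PNR_1+\PNR_2)^2/c^2\big).
\end{align*}
\emph{If $\PNR_1=\PNR_2$, this holds with $\Delta=0$.}

\begin{IEEEproof}
Let the first user in a list be uniform over its range, and take that range as the unit of length. Write the other user's range as $b=n-1+\theta$, with $n\ge1$ an integer and $0<\theta\le1$. For $0\le m<n$, let that user put mass $\frac{n-m}{n(n+1)}$ at each of $m$ and $b-m$.

The sum $S_2$ has density $\frac1{n+1}$ on the intervals $(m,m+\theta)$, $0\le m\le n$, and density $\frac1n$ on the intervals between them. Thus $h(S_2)=\theta\log(n+1)+(1-\theta)\log n$, and
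\begin{align*}
\log(1+b)-h(S_2)&=\log(1+\theta/n)-\theta\log(1+1/n)\\
&\le\log(1+\theta)-\theta\log2\le\Delta .
\end{align*}
The first inequality holds because $\log(1+\theta u)-\theta\log(1+u)$ is nondecreasing in $u\ge0$. The second follows by maximizing over $\theta$. The left side does not depend on the unit of length, and it is zero when $b=1$. Now apply the EPI and Lemma~1.
\end{IEEEproof}

At high power the individual bounds of Propositions~3 and~4 meet, and the sum-rate bounds differ by at most $\Delta+o(1)$. The asymptotic region is thus known to within $0.09$ bits, and exactly in the symmetric case. We do not reprove the closed-form inner bound of \cite[Prop.~6]{ZZ}, which has a slanted side in place of our sum-rate bound.

\section{Concluding Remarks}
The high-SNR capacity region of the average-power constrained OIMAC follows from a telescoping product, a summation by parts, and a two-sided exponential test density. Only the constant $2$ in the finite-SNR outer bound calls for arithmetic, namely one $3\times3$ linear system and two evaluations of a convex function.

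The test function $\psi$ of the Appendix also applies to a peak constraint $0\le X\le A$ with $A\ge6$. There, (\ref{M}) at $t=0$ shows that $e^{-\psi(y)-\psi(A-y)}$ has integral less than $A+4$. Gibbs' inequality and (\ref{drift}) then give $h(X+Z)<\log(A+4)$, which improves on the value $\log(A+\sqrt{2\pi e})$ from \cite{McK}.

\section*{Appendix\\Proof of (\ref{sharp})}
Define
\[
\psi(y)=\begin{cases}
y^2/2-\alpha,&y<1,\\
\beta,&1\le y<2,\\
-\gamma,&2\le y<3,\\
0,&y\ge3.
\end{cases}
\]
We will choose $\alpha,\beta,\gamma$ so that
\begin{align}
G(x)\triangleq\E\,\psi(x+Z)&\le0,&&x\ge0,\label{drift}\\
\int_{\mathbb R}e^{-ty-\psi(y)}\dd y&\le\int_{-2}^\infty e^{-ty}\dd y,&&0<t\le\tfrac12.\label{mass}
\end{align}
These two facts suffice. Take $t=1/(s+2)$ and $q(y)=te^{-t(y+2)-\psi(y)}$. Then $\int q\le1$ by (\ref{mass}), and Gibbs' inequality and (\ref{drift}) give
\[
h(X+Z)\le\log\frac1t+t(\E X+2)+\E\, G(X)\le\log(s+2)+1 .
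\]

\emph{Choice of constants.} Direct integration gives
\begin{align*}
G(x)={}&\Big(\frac{1+x^2}2-\alpha\Big)\Q(x-1)-\frac{1+x}2\varphi(x-1)\\
&+\beta\big[\Q(x-2)-\Q(x-1)\big]\\
&-\gamma\big[\Q(x-3)-\Q(x-2)\big].
\end{align*}
We define $\alpha,\beta,\gamma$ by the linear conditions $G(0)=G(3)=G'(3)=0$. With coefficients rounded to six decimals, these read
\begin{align*}
0.841345\alpha-0.135905\beta+0.021400\gamma&=0.299687,\\
0.022750\alpha-0.135905\beta+0.341345\gamma&=0.005769,\\
0.053991\alpha-0.187980\beta+0.156972\gamma&=0.012736.
\end{align*}
The determinant is $0.0340\ldots$, and the inverse matrix has absolute row sums below $13$. The point $(0.36330,\,0.04567,\,0.01087)$ leaves residuals below $2\cdot10^{-6}$, rounding included. So each coordinate of the exact solution is within $3\cdot10^{-5}$ of that point. In particular, all three constants are positive, $\alpha<\frac12$, and
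\begin{equation}\label{num}
\sqrt{2\pi}\,e^\alpha<3.6051,\qquad e^{-\beta}+e^\gamma-2<-0.0335 .
\end{equation}

\emph{Proof of (\ref{drift}).} Let
\[
F(x)=e^{x^2/2}G(x)=\int_{\mathbb R}\psi(y)\varphi(y)e^{xy}\dd y .
\]
Replacing $F$ by $F'-rF=e^{rx}(e^{-rx}F)'$ multiplies the integrand by $y-r$. By Rolle's theorem, it lowers the number of real zeros, counted with multiplicity, by at most one. Do this for $r=-\sqrt{2\alpha}$, $\sqrt{2\alpha}$, and $2$, the three points where $\psi$ changes sign. The result has no zeros, because $(y^2-2\alpha)(y-2)\psi(y)$ is nonpositive and is negative on an interval.

Hence $F$ has at most three zeros. They are therefore a simple zero at $0$ and a double zero at $3$. Since $G(x)\to+\infty$ as $x\to-\infty$, it follows that $G\le0$ on $[0,\infty)$.

\emph{Proof of (\ref{mass}).} Subtract $\int_1^\infty e^{-ty}\dd y$ from both sides and multiply by $e^{-t/2}$. With $w(y)=e^{-t(y+1/2)}$, the claim becomes
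\[
\int_{-\infty}^1e^{\alpha-y^2/2}w\dd y+\int_1^3(e^{-\psi}-1)w\dd y\le\int_{-2}^1w\dd y .
\]
The right side is at least $3$ by Jensen's inequality. Since $w$ is nonincreasing, the second integral on the left is at most $(e^{-\beta}+e^\gamma-2)\,w(2)$, and $w(2)\ge1-5t/2$. By (\ref{num}), the left side is thus at most
\begin{equation}\label{M}
M(t)=3.6051\,e^{(t^2-t)/2}\Q(-1-t)-0.0335\Big(1-\frac{5t}2\Big).
\end{equation}
The first term is a positive multiple of $\int_{-\infty}^1\varphi(y)e^{-t(y+1/2)}\dd y$, so $M$ is convex. Finally, $M(0)<2.9997$ and $M(\frac12)<2.978$. Hence $M<3$ on $[0,\frac12]$. \hfill$\blacksquare$

\end{document}
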